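# A short proof that metaplectic ice is solvable and computes Whittaker functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frechette proved that spherical Whittaker functions on any metaplectic cover of $GL_r$ are partition functions of a solvable lattice model attached to $U_{\sqrt v}(\widehat{\mathfrak{gl}}(1|n_Q))$, and that intertwining operators act on them by an $R$-matrix. We give a short proof, for the same covers and the same weights. A one-variable recursion for the Jacquet integral produces the rows of the lattice directly. A factorization of the vertex matrix reduces the Yang–Baxter equation to a constant identity, whose core is one $4\times4$ product. The Kazhdan–Patterson scattering matrix follows as a corollary.

## 1. Introduction

### Previous results

Metaplectic ice was introduced in [BBCFG]. Brubaker, Buciumas and Bump [BBB] proved the theorem below for one cover, and Frechette [F] proved it for all covers. Their proofs rest on three separate computations.

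1. The Whittaker function is evaluated by McNamara's decomposition of the unipotent group into cells indexed by a crystal [M1]. The result is translated into Gelfand–Tsetlin patterns and then into ice.
2. The $RLL$ Yang–Baxter equation is checked in 32 cases, many with subcases.
3. The scattering matrix is taken from Kazhdan and Patterson [KP, Lemma I.3.3] and compared with the $R$-matrix.

Later proofs pass through larger structures. Brubaker, Buciumas, Bump and Gustafsson [BBBG1, BBBG2] use Iwahori vectors, colored models and fusion, with the scattering matrix as an input. Naprienko [N] extends McNamara's method to Iwahori vectors. Gao, Gurevich and Karasiewicz [GGK] reprove the statement on intertwiners, for a class of covers, using the Gelfand–Graev module and quantum affine Schur–Weyl duality.

### What is new

The theorem is Frechette's. The contribution here is a proof that uses none of the three computations above.

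* **The integral (§3).** We integrate one matrix entry at a time. The charge of the lattice model appears as the character by which units act on the integrand. No cocycle formula, crystal or Iwahori vector is needed, and all covers are treated at once.
* **Solvability (§4).** We factor the vertex matrix as $L(z)=S\,C(z)$, with $S$ constant and $C(z)$ monomial. Moving either factor through the $R$-matrix only changes the order on its labels, and the two changes cancel.
* **Intertwiners (§5).** The scattering matrix is deduced from these two results.

We quote only the foundations recalled in §2 and the standard description of the quantum group's $R$-matrix and its twists in §4.3.

Several ideas have precedents. Induction along $GL_k\subset GL_{k+1}$ is used in [BBF]. The spectral parameter is introduced as in Jimbo [J], and the train argument is Baxter's. Deriving functional equations from it was proposed in [BBCFG]; see also [BBB, F]. The factor $S$ plays the role of an odd reflection (compare [KT]) and is related to the one-color columns of [BBBG2]. I have not found the factorization argument in the literature.

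## 2. Setting and statement

Write $[\mathcal P]=1$ if the statement $\mathcal P$ holds and $[\mathcal P]=0$ otherwise. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb Z^r$. Put $|\mu|=\sum\mu_i$ and $\rho=(r-1,\dots,0)$.

### 2.1. The cover

Let $F$ be a nonarchimedean local field with integers $\mathfrak o$, uniformizer $\varpi$ and residue cardinality $q\equiv1\pmod{2n}$. Put
$$v=q^{-1},\qquad h=1-v.$$
Let $(\,,)$ be the $n$-th Hilbert symbol. We regard roots of unity as complex numbers. Since $-1$ is an $n$-th power, $(-1,\cdot)=1$ and $(\varpi,\varpi)=1$.

Let $G=GL_r(F)$ and $K=GL_r(\mathfrak o)$. Let $U$ and $U^-$ be the upper and lower unitriangular groups, and put $u_{ij}(x)=1+xE_{ij}$. Every Weyl-invariant symmetric integral form on $\mathbb Z^r$ can be written
$$B(\lambda,\mu)=Q\sum\lambda_i\mu_i+Q'|\lambda||\mu|,$$
where $Q$ is the value of the quadratic form on a coroot. Put
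$$m=n_Q=n/\gcd(n,Q).$$

Let $\widetilde G$ be an $n$-fold metaplectic cover attached to $B$. As in [F], its kernel may be $\mu_{2n}$. We use only the following two basic properties ([BD], [M2], [MW, Appendix I]).

* **(C1)** The cover splits over $K$; fix a splitting. Unipotent elements have canonical lifts. These are multiplicative on each conjugate of $U$, and compatible with conjugation and with the splitting of $K$.
* **(C2)** Lifts of $x^\lambda$ and $y^\mu$ have commutator $(x,y)^{B(\lambda,\mu)}$.

We identify unipotent elements and elements of $K$ with their lifts.

Choose a lift $\varpi_1$ of $\operatorname{diag}(\varpi,1,\dots,1)$. It commutes with diagonal sign matrices and with $u_{ij}(x)$ for $i,j\ge2$. Hence it commutes with every signed permutation matrix preserving the first axis. So its conjugates by signed permutation matrices are $r$ elements $\varpi_1,\dots,\varpi_r$, permuted in the natural way. They commute by (C2). Put $\varpi^\mu=\prod\varpi_i^{\mu_i}$. This is the usual section, up to a root of unity depending only on $|\mu|$.

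In $K$ we have $u_{kj}(1)=u_{jk}(1)\,w\,u_{jk}(1)$, where $w$ is a signed transposition of $j$ and $k$. Conjugating by $\varpi_j^t$ gives
$$u_{kj}(\varpi^{-t})\in u_{jk}(\varpi^t)\,\varpi^{t(\varepsilon_j-\varepsilon_k)}K\qquad(t\ge0).\tag{1}$$

Fix an additive character $\psi$ trivial on $\mathfrak o$ but not on $\varpi^{-1}\mathfrak o$, and give $\mathfrak o$ volume $1$. The character $\chi(y)=(\varpi,y)^Q$ of $\mathfrak o^\times$ has order $m$ and is trivial on $\pm(1+\varpi\mathfrak o)$. Its Gauss sums
$$\mathfrak g(a)=\int_{\mathfrak o^\times}\chi(y)^a\psi(y/\varpi)\,dy$$
have period $m$. They satisfy $\mathfrak g(0)=-v$, and $\mathfrak g(a)\mathfrak g(-a)=v$ when $m\nmid a$.

### 2.2. Whittaker functions

Let $\Lambda=\{\nu\in\mathbb Z^r:B(\nu,\mathbb Z^r)\subset n\mathbb Z\}$. Since $B(\nu,\varepsilon_i)=Q\nu_i+Q'|\nu|$,
$$\nu\in\Lambda\ \Rightarrow\ \nu_i\equiv\nu_j\pmod m;\qquad\text{if }|\nu|=0,\text{ then }\ \nu\in\Lambda\iff\nu\in m\mathbb Z^r.\tag{2}$$

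Put $\delta_k(\mu)=\prod_{i<j\le k}q^{\mu_j-\mu_i}$. Then $\delta=\delta_r$ is the modular character evaluated at $\varpi^\mu$. For $z\in(\mathbb C^\times)^r$, the principal series $I(z)$ consists of the smooth functions on $\widetilde G$ with
$$\phi(\zeta t\varpi^\nu ug)=\zeta z^\nu\delta(\nu)^{1/2}\phi(g).$$
Here $\zeta$ lies in the kernel of the cover, $t\in K$ is diagonal, $\nu\in\Lambda$ and $u\in U$.

For any $\nu\in\mathbb Z^r$, use the Iwasawa decomposition to define
$$f_\nu(\zeta u\varpi^\mu k)=[\mu=\nu]\,\zeta\,\delta(\nu)^{1/2}\qquad(u\in U,\ k\in K).$$
This is well defined by (C1). The spherical vector of $I(z)$ is $\phi_z=\sum_{\nu\in\Lambda}z^\nu f_\nu$.

Write $\psi(u)=\psi(\sum u_{i+1,i})$ for $u\in U^-$, and let $w_0\in K$ be the longest permutation. The Jacquet integrals
$$\Omega^z_\gamma(\phi)=z^\gamma\delta(\gamma)^{1/2}\int_{U^-}\phi(\varpi^{-\gamma}uw_0)\psi(u)\,du\qquad(\gamma\in\mathbb Z^r/\Lambda)$$
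converge absolutely for $|z_1|<\dots<|z_r|$, continue holomorphically, and form a basis of the Whittaker functionals ([KP, §I.3], [M3, §6]). The spherical Whittaker functions are $\mathcal W^z_\gamma(g)=\Omega^z_\gamma(g\phi_z)$. They are determined by their values at the $\varpi^\lambda$. In the region of convergence,
$$\mathcal W^z_\gamma(\varpi^\lambda)=\sum_{\nu\in\gamma+\Lambda}z^\nu\int_{U^-}f_\nu(u\varpi^{w_0\lambda})\psi(u)\,du.\tag{3}$$

When discussing intertwiners we assume, as in [F], that the principal series are irreducible. The span $\mathfrak W^z$ of the $\mathcal W^z_\gamma$ is then identified with the space of Whittaker functionals. The normalized intertwiner $\bar{\mathcal A}:I(z)\to I(s_iz)$ is the isomorphism taking $\phi_z$ to $\phi_{s_iz}$. It induces
$$\bar{\mathcal A}_{s_i}:\mathfrak W^z\to\mathfrak W^{s_iz},\qquad\Omega\mapsto\Omega\circ\bar{\mathcal A}^{-1}.$$

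### 2.3. The lattice model

Vertical edges carry a spin $\pm$. Horizontal edges carry a label in $\{0,1,\dots,m\}$. In the language of [F], the label $0$ is spin $-$, and a positive label is spin $+$ with that charge. The nonzero vertex weights are as follows, where $1\le a\le m$ and $m+1$ is read as $1$.

| left | right | top | bottom | weight |
|:-:|:-:|:-:|:-:|:-:|
| $a+1$ | $a$ | $+$ | $+$ | $1$ |
| $a+1$ | $a$ | $-$ | $-$ | $\mathfrak g(a)$ |
| $0$ | $0$ | $+$ | $+$ | $1$ |
| $0$ | $0$ | $-$ | $-$ | $1$ |
| $0$ | $m$ | $+$ | $-$ | $h$ |
| $1$ | $0$ | $-$ | $+$ | $1$ |

In a row with parameter $z$, the weight is also multiplied by $z^{-m}$ whenever the right label is $m$.

Let $\lambda\in\mathbb Z^r$ be dominant, that is, weakly decreasing. Take $r$ rows, with parameters $z_1,\dots,z_r$ from bottom to top. Number the columns from right to left by an interval of integers that ends at $N-1$ and contains the entries of $\lambda+\rho$. The top boundary is $-$ exactly in the columns $\lambda+\rho$. The bottom boundary is $+$, the right boundary is $0$, and the left boundary is $c\in\{1,\dots,m\}^r$. The partition function $Z_\lambda(z;c)$ is the sum, over all states, of the product of the vertex weights.

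Let $L(z)_{ab}$ be the $2\times2$ matrix of weights with left label $a$ and right label $b$. Its rows are indexed by the bottom spin and its columns by the top spin, in the order $+,-$. For matrices with such entries, put $(X\otimes Y)_{ab,cd}=X_{ac}Y_{bd}$. Thus $L(z)\otimes L(w)$ describes a $z$-vertex below a $w$-vertex.

Let $V$ have basis $e_0,\dots,e_m$, and let $V_+$ be the span of $e_1,\dots,e_m$. Write $e_{ab}=e_a\otimes e_b$, and similarly for more factors. Matrices act on row vectors. Put
$$p_{00}=p_{0a}=1,\qquad p_{a0}=v,\qquad p_{ab}=\mathfrak g(b-a)\qquad(a,b\ge1).$$
For $0\le a,b\le m$ define
$$e_{ab}\,\check R(x)=\frac{(1-x)\,p_{ab}\,e_{ba}+h\,x^{[a\le b]}\,e_{ab}}{1-vx}.\tag{4}$$
The entries of $L$ and $\check R$ are exactly the weights in Figures 2 and 3 of [F]. A subscript $i$ on an operator means that it acts in tensor positions $i,i+1$.

Finally, write $\{|\nu|:\nu\in\Lambda\}=M\mathbb Z$ with $M>0$. Each coset of $\Lambda$ has a representative $\gamma$ with $0\le|\gamma|<M$, unique modulo $m$ by (2). For such $\gamma$ define
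$$\theta_z:\mathfrak W^z\to V_+^{\otimes r},\qquad\theta_z(\mathcal W^z_\gamma)=z^{\rho-c}e_c,\qquad c\equiv\rho-\gamma\pmod m.$$

### 2.4. The theorem

**Theorem.** *The following hold for every cover $\widetilde G$.*

**(a)** *Let $\lambda$ be dominant and put $\eta=(N,N-1,\dots,N-r+1)$. If $|\gamma|=|\lambda|$ and $c\equiv\eta-\gamma\pmod m$, then*
$$Z_\lambda(z;c)=z^{c-\eta}\,\delta(\lambda)^{-1/2}\,\mathcal W^z_\gamma(\varpi^\lambda).$$
*This gives all nonzero values: $\mathcal W^z_\gamma(\varpi^\lambda)=0$ if $\lambda$ is not dominant, or if $\gamma+\Lambda$ has no element with sum $|\lambda|$.*

**(b)** *The model is solvable:*
$$\check R(z^m/w^m)\,\bigl(L(z)\otimes L(w)\bigr)=\bigl(L(w)\otimes L(z)\bigr)\,\check R(z^m/w^m),\tag{5}$$
$$\check R_1(x)\check R_2(xy)\check R_1(y)=\check R_2(y)\check R_1(xy)\check R_2(x),\qquad\check R(x)\check R(x^{-1})=1.\tag{6}$$

**(c)** *The matrix $\check R(w^m/z^m)$ is the normalized braiding $\tau R_{z,w}$ of evaluation modules $V(z),V(w)$ for a Drinfeld twist of $U_{\sqrt v}(\widehat{\mathfrak{gl}}(1|m))$. Its restriction to $V_+\otimes V_+$ is the braiding for a Drinfeld twist of $U_{\sqrt v}(\widehat{\mathfrak{gl}}(m))$.*

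**(d)** *We have*
$$\theta_{s_iz}\circ\bar{\mathcal A}_{s_i}=(\tau R_{z_i,z_{i+1}})_i\circ\theta_z.$$
*Moreover, the intertwiners respect the decomposition of $\mathfrak W^z$ by $|\gamma|\in\{0,\dots,M-1\}$, and $\theta_z$ is injective on each summand.*

Parts (a)–(c) are the Main Result of [F], with the normalization of its Theorem 8.2. Part (d) is its Theorem 1.1.

## 3. The Jacquet integral: proof of (a)

Fix $\nu\in\mathbb Z^r$. Let $U_k^-$ be the lower unitriangular group of the upper left $GL_k$, and put
$$\Phi_k(g)=\int_{U_k^-}f_\nu(ug)\psi(u)\,du.$$
All integrals below converge absolutely, because $u\mapsto f_\nu(ug)$ has compact support on $U^-$. Indeed, on the support the maximal minors of the last $i$ rows of $u$ are bounded for each $i$. Up to sign, these include the subdiagonal entries $(u^{-1})_{ab}$, $a>b$.

The function $\Phi_k$ is right $K$-invariant, and
$$\Phi_k(ug)=\psi(u)^{-1}\Phi_k(g)\qquad(u\in U_k^-).\tag{7}$$
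For $k<r$, write $*$ for the index $k+1$. The group $U_k^-$ normalizes $\prod_{j\le k}u_{j*}(F)\subset U$ and commutes with $y^{\varepsilon_*}$. So for $j\le k$ and $y\in\mathfrak o^\times$,
$$\Phi_k(u_{j*}(x)g)=\Phi_k(g),\qquad\Phi_k(y^{\varepsilon_*}g)=(y,\varpi)^{B(\varepsilon_*,\nu)}\Phi_k(g).\tag{8}$$
We also have
$$\Phi_k(\varpi^\mu)\ne0\ \Longrightarrow\ |\mu|=|\nu|,\quad\mu_i=\nu_i\ (i>k),\quad\mu_1\le\dots\le\mu_k.\tag{9}$$
The first two conditions follow from the Iwasawa decomposition in $GL_k$. For the third, move $u_{i+1,i}(x)$ with $x\in\mathfrak o$ from the right of $\varpi^\mu$ to the left and use (7).

Normalize by
$$\beta_k=\delta_k\delta^{-1/2},\qquad\Phi_k^\circ(\mu)=\beta_k(\mu)\Phi_k(\varpi^\mu).$$
Then $\Phi^\circ_1(\mu)=[\mu=\nu]$, and the integral in (3) equals $\delta(\lambda)^{1/2}\Phi_r^\circ(w_0\lambda)$. For $j\le k$ put $\alpha_j=\varepsilon_j-\varepsilon_*$. Note that $\beta_k(\alpha_j)=q^{(2j-k-1)-(j-k-1)}=q^j$.

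**Lemma.** *Suppose $|\mu|=|\nu|$ and $d_j:=\mu_{j+1}-\mu_j\ge0$ for $1\le j\le k$. Then*
$$\Phi^\circ_{k+1}(\mu)=\sum_{t_1,\dots,t_k\ge0}\Bigl(\prod_{j=1}^k\omega_j(t_j,\,t_1+\dots+t_j)\Bigr)\,\Phi_k^\circ\Bigl(\mu+\sum_jt_j\alpha_j\Bigr),$$
*where*
$$\omega_j(t,a)=\begin{cases}1&t=0,\\ h\,[m\mid a]&0<t\le d_j,\\ \mathfrak g(a)&t=d_j+1,\\ 0&t>d_j+1.\end{cases}$$

*Proof.* For $x\in F^j$ put $\mathbf n(x)=\prod_{i\le j}u_{*i}(x_i)$. For $\xi\in\mathbb Z^r$ with $|\xi|=|\nu|$ and $\xi_i=\mu_i$ for $i\le j$, define
$$J_j(\xi)=\beta_k(\xi)\int_{F^j}\Phi_k(\varpi^\xi\mathbf n(x))\,\psi(\varpi^{d_j}x_j)\,dx,\qquad J_0=\Phi_k^\circ.$$
Factor $U^-_{k+1}=U_k^-\mathbf n(F^k)$ and move $\mathbf n(x)$ past $\varpi^\mu$. The Jacobian is $\beta_k(\mu)/\beta_{k+1}(\mu)$, so $\Phi^\circ_{k+1}(\mu)=J_k(\mu)$.

Write $J_j(\xi)=\int_F\Psi(x_j)\psi(\varpi^{d_j}x_j)\,dx_j$, where
$$\Psi(x_j)=\beta_k(\xi)\int_{F^{j-1}}\Phi_k\bigl(\varpi^\xi\mathbf n(x')u_{*j}(x_j)\bigr)\,dx'.$$
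The function $\Psi$ is constant on $\mathfrak o$. We determine it in two steps.

*Units.* For $y\in\mathfrak o^\times$ we have $\mathbf n(yx)=y^{\varepsilon_*}\mathbf n(x)y^{-\varepsilon_*}$. Move $y^{\varepsilon_*}$ to the left, using (C2) and (8). This produces the factor $(y,\varpi)^{B(\varepsilon_*,\nu-\xi)}$. Since $|\nu-\xi|=0$, the parameter $Q'$ drops out, and
$$\Psi(yx_j)=\chi(y)^{\xi_*-\nu_*}\Psi(x_j).\tag{10}$$

*Powers of $\varpi$.* Let $t\ge0$. Matrix multiplication gives
$$\mathbf n(x')\,u_{j*}(\varpi^t)=u_{j*}(\varpi^t)\,u'\,\mathbf n(x'),\qquad u'=1-\varpi^t\sum_{i<j}x_iE_{ji}\in U_k^-.$$
This also holds in $\widetilde G$, since all factors are upper unitriangular for an ordering of the coordinates that begins $j,*$. In addition, $\mathbf n(x')\varpi^{t\alpha_j}=\varpi^{t\alpha_j}\mathbf n(\varpi^tx')$. Hence (1), (7) and (8) give
$$\Phi_k\bigl(\varpi^\xi\mathbf n(x')u_{*j}(\varpi^{-t})\bigr)=\psi(\varpi^{d_{j-1}+t}x_{j-1})\,\Phi_k\bigl(\varpi^{\xi+t\alpha_j}\mathbf n(\varpi^tx')\bigr),$$
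where the factor $\psi$ is absent if $j=1$. Rescaling $x'$ contributes $q^{t(j-1)}$, and $\beta_k(\xi)=q^{-tj}\beta_k(\xi+t\alpha_j)$. Therefore
$$\Psi(\varpi^{-t})=q^{-t}J_{j-1}(\xi+t\alpha_j).\tag{11}$$

Now split $F$ into $\mathfrak o$ and the sets $\varpi^{-t}\mathfrak o^\times$ with $t\ge1$. For $t\ge1$ we have $\int_{\mathfrak o^\times}\chi(y)^a\psi(\varpi^{d_j-t}y)\,dy=\omega_j(t,a)$. So (10) and (11) yield
$$J_j(\xi)=\sum_{t\ge0}\omega_j(t,\xi_*-\nu_*)\,J_{j-1}(\xi+t\alpha_j).$$
Apply this for $j=k,\dots,1$. By (9), a nonzero term has $\nu_*=\mu_*-\sum_it_i$. At step $j$ we have $\xi_*=\mu_*-\sum_{i>j}t_i$, so $\xi_*-\nu_*=t_1+\dots+t_j$. ∎

**The lemma describes one row of ice.** Consider a row with right boundary $0$ and positive left boundary. Let its top minus spins be in the columns $\ell_j=\mu_j+j-1$, for $1\le j\le k+1$.

Read the row from right to left. The horizontal label becomes positive at a column with a minus above only. It returns to $0$ at a column with a minus below only. So there are $k$ bottom minus spins, in columns $\ell'_1<\dots<\ell'_k$ with $\ell_j\le\ell'_j\le\ell_{j+1}$. Put $t_j=\ell'_j-\ell_j$. The conditions become
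$$0\le t_j\le d_j+1,\qquad\mu_1+t_1\le\dots\le\mu_k+t_k,$$
which are the conditions imposed by the lemma and (9).

The positive edges form runs of lengths $t_1,\dots,t_k$ and $N-\ell_{k+1}$. In a state of nonzero weight, the $a$-th positive edge from the right has label $a$ modulo $m$. With the row parameter set to $1$, every vertex with a plus below has weight $1$. The vertex in column $\ell'_j$ has weight

* $1$, if $\ell'_j=\ell_j$;
* $h\,[m\mid t_1+\dots+t_j]$, if $\ell_j<\ell'_j<\ell_{j+1}$;
* $\mathfrak g(t_1+\dots+t_j)$, if $\ell'_j=\ell_{j+1}$.

So the weight of the row is the product in the lemma. The number of its positive edges is $\eta_{k+1}-(\mu_{k+1}-\sum t_j)$. The bottom row is the case $k=0$.

Iterate from $\mu=w_0\lambda$ down to $\Phi_1^\circ(\mu)=[\mu=\nu]$. We find that $\Phi_r^\circ(w_0\lambda)$ is the total weight, at $z=(1,\dots,1)$, of the states with exactly $\eta_i-\nu_i$ positive edges in each row $i$. Every state arises from a unique $\nu$, and $|\nu|=|\lambda|$.

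Such a state has left boundary $c\equiv\eta-\nu\pmod m$. In row $i$, the label $m$ occurs as the right label of a vertex exactly $(\eta_i-\nu_i-c_i)/m$ times. So restoring the parameters multiplies its weight by $z^{c-\eta+\nu}$.

Suppose $|\gamma|=|\lambda|$ and $c\equiv\eta-\gamma$. By (2), the vectors $\nu$ of sum $|\lambda|$ that give this boundary $c$ are exactly those in $\gamma+\Lambda$. Summing over them and comparing with (3) proves the formula in (a). The sum is finite, so the formula continues to all $z$. The vanishing statements follow from (3) and (9). ∎

## 4. Solvability: proof of (b) and (c)

Define $e_{ab}P=p_{ab}e_{ba}$ and $e_{ab}D=[a>b]e_{ab}$, and put $T=P+hD$. Then (4) reads
$$(1-vx)\check R(x)=(1-x)T+hx.\tag{12}$$
The identities for Gauss sums give
$$p_{ab}p_{ba}=v+h[a=b]\,p_{aa}.\tag{13}$$

### 4.1. The $RLL$ equation

Let $\sigma$ fix $0$ and rotate the positive labels: $\sigma(1)=m$, and $\sigma(a)=a-1$ for $a\ge2$. Define $e_aC(z)=z^{-m[a=1]}e_{\sigma a}$. The table of weights says that
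$$L(z)=S\,C(z),$$
where the nonzero entries of $S$ are
$$S_{00}=1,\quad S_{10}=\mathsf e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad S_{01}=\mathsf f=\begin{pmatrix}0&0\\h&0\end{pmatrix},\quad S_{bb}=\begin{pmatrix}p_{0b}&0\\0&p_{1b}\end{pmatrix}\ \ (b\ge1).$$

Define $T'$ and $\check R'$ like $T$ and $\check R$, with the same $p_{ab}$, but using the order
$$1\prec0\prec2\prec\dots\prec m.$$
Since $C$ has scalar entries, (5) follows from the two identities
$$\check R'(x)\,\bigl(C(z)\otimes C(w)\bigr)=\bigl(C(w)\otimes C(z)\bigr)\,\check R(x),\qquad x=z^m/w^m,\tag{14}$$
$$T\,(S\otimes S)=(S\otimes S)\,T'.\tag{15}$$
Indeed, by (12), identity (15) moves $\check R$ through $S\otimes S$ and turns it into $\check R'$. Identity (14) turns it back.

*Proof of (14).* Apply both sides to $e_{ab}$ and use (4). The first terms agree because $p_{\sigma a,\sigma b}=p_{ab}$. The second terms agree provided
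$$[a\preceq b]=[\sigma a\le\sigma b]+[a=1]-[b=1].$$
This holds because $\sigma$ takes the least label for $\prec$ to the greatest label for $<$, and preserves the order of the others. ∎

*Proof of (15).* Its $(ab,cd)$ entry says
$$p_{ab}S_{bc}S_{ad}-p_{dc}S_{ad}S_{bc}=h\bigl([c\succ d]-[a>b]\bigr)S_{ac}S_{bd}.$$

First suppose some index is at least $2$. The only off-diagonal entries of $S$ exchange $0$ and $1$. This does not affect comparison with a label $\ge2$, so the right side vanishes. The left side vanishes if $S_{bc}$ or $S_{ad}$ is zero, or if $b=c$ and $a=d$. Two possibilities remain.

* If $b=c\ge2$ and $\{a,d\}=\{0,1\}$, both terms on the left equal $p_{0b}p_{1b}S_{ad}$.
* If $a=d\ge2$ and $\{b,c\}=\{0,1\}$, both equal $vS_{bc}$, by (13).

Now take the block with rows and columns $00,01,10,11$, and put $\mathsf k=S_{11}=\operatorname{diag}(1,-v)$. The matrices $T$, $S\otimes S$ and $T'$ are
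$$\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&v&h&0\\0&0&0&-v\end{pmatrix},\quad
\begin{pmatrix}1&\mathsf f&\mathsf f&0\\ \mathsf e&\mathsf k&\mathsf{fe}&\mathsf f\\ \mathsf e&\mathsf{ef}&\mathsf k&-v\mathsf f\\0&-v\mathsf e&\mathsf e&\mathsf k^2\end{pmatrix},\quad
\begin{pmatrix}1&0&0&0\\0&h&1&0\\0&v&0&0\\0&0&0&-v\end{pmatrix}.$$
Since $h+v=1$ and $\mathsf{ef}=v\,\mathsf{fe}+h\,\mathsf k$, both sides of (15) equal
$$\begin{pmatrix}1&\mathsf f&\mathsf f&0\\ \mathsf e&\mathsf{ef}&\mathsf k&-v\mathsf f\\ \mathsf e&h\,\mathsf{ef}+v\mathsf k&\mathsf{ef}&v^2\mathsf f\\0&v^2\mathsf e&-v\mathsf e&-v\mathsf k^2\end{pmatrix}.$$
This proves (15), and hence (5). ∎

### 4.2. The equations (6)

This is the standard Hecke algebra argument, included for completeness. On $e_{ab}$ we have $P^2=v+h[a=b]P$ by (13). Also $PD+DP=[a\ne b]P$ and $D^2=D$. Hence $T^2=hT+v$, so $T$ is diagonalizable with eigenvalues $1$ and $-v$. By (12), $\check R(x)$ acts on the two eigenspaces by $1$ and $(x-v)/(1-vx)$. This gives $\check R(x)\check R(x^{-1})=1$.

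Next expand $T_1T_2T_1-T_2T_1T_2$ in $P$ and $D$. The words with no $D$, or with three, cancel. So do $P_1P_2D_1=D_2P_1P_2$ and $D_1P_2P_1=P_2P_1D_2$. On $e_{abc}$, the two remaining words with one $D$ contribute $h[a>c](P_1^2-P_2^2)$. The words with two $D$'s contribute $h^2$ times
$$\bigl([a>b>c]+[b>a>c]-[a>c][b>c]\bigr)P_1-\bigl([a>b>c]+[a>c>b]-[a>b][a>c]\bigr)P_2.$$
The total is
$$h[a>c]\Bigl(\bigl(P_1^2-h[a=b]P_1\bigr)-\bigl(P_2^2-h[b=c]P_2\bigr)\Bigr)=0.$$
So $T$ satisfies the braid relation.

Finally, $\check R(x)$ is a scalar multiple of $T+u_x$, where $u_x=hx/(1-x)$. By the braid and quadratic relations, the two sides of the first equation in (6) differ by a scalar multiple of
$$\bigl(u_{xy}(h+u_x+u_y)-u_xu_y\bigr)(T_1-T_2).$$
This vanishes because $h+u_x+u_y=h(1-xy)/\bigl((1-x)(1-y)\bigr)$. ∎

### 4.3. The quantum group

We recall two standard facts.

First, the normalized braiding of two vector evaluation modules of $U_{\sqrt v}(\widehat{\mathfrak{gl}}(1|m))$ is the Perk–Schultz matrix ([PS], [Ko, §2]). It is given by (4), with $x$ the ratio of the evaluation parameters, the same $p_{aa}$, and with $p_{ab}$ for $a\neq b$ replaced by $p^0_{ab}=p^0_{ba}=\pm\sqrt v$. The signs depend on conventions and do not matter here. Its restriction to $V_+\otimes V_+$ is Jimbo's braiding for $U_{\sqrt v}(\widehat{\mathfrak{gl}}(m))$ [J]. We label the modules so that $x=w^m/z^m$ on $V(z)\otimes V(w)$.

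Second, let $H_a$ be the Cartan element acting on $e_b$ by $[a=b]$. For any antisymmetric matrix $\kappa$, the element $\exp\bigl(\sum\kappa_{ab}H_a\otimes H_b\bigr)$ is a Drinfeld twist, and twisting conjugates the braiding by it [R].

This conjugation multiplies $p^0_{ab}$ by $\exp(-2\kappa_{ab})$ and changes nothing else. Since $p_{ab}p_{ba}=v=p^0_{ab}p^0_{ba}$ for $a\ne b$, we can choose an antisymmetric $\kappa$ with $\exp(-2\kappa_{ab})=p_{ab}/p^0_{ab}$. Restricting to $a,b\ge1$ gives the twist for $\widehat{\mathfrak{gl}}(m)$. This proves (c). ∎

## 5. Intertwiners: proof of (d)

Put $y=z_i/z_{i+1}$. Attach $\check R(y^m)$ to the left of rows $i,i+1$ and move it through the columns using (5). At the right boundary it disappears, because the column $00$ of $\check R$ is that of the identity matrix. Thus
$$Z_\lambda(s_iz;c)=\sum_{c'}\check R_i(y^m)_{c,c'}\,Z_\lambda(z;c').\tag{16}$$

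Only $c'=c$ and $c'=s_ic$ occur. If $c\equiv\eta-\gamma$, then $s_ic\equiv\eta-s_i\cdot\gamma$, where
$$s_i\cdot\gamma=s_i\gamma+\varepsilon_i-\varepsilon_{i+1}.$$
Substitute (a) and (4) into (16), and use
$$z^{c-\eta}=y^{c_i-c_{i+1}-1}(s_iz)^{c-\eta},\qquad z^{s_ic-\eta}=y^{-1}(s_iz)^{c-\eta}.\tag{17}$$
Let $\langle\cdot\rangle$ denote the residue modulo $m$ in $\{0,\dots,m-1\}$. Then $c_i-c_{i+1}-1+m[c_i\le c_{i+1}]=\langle\gamma_{i+1}-\gamma_i\rangle$, and we obtain
$$(1-vy^m)\,\mathcal W^{s_iz}_\gamma=h\,y^{\langle\gamma_{i+1}-\gamma_i\rangle}\,\mathcal W^z_\gamma+\mathfrak g(\gamma_i-\gamma_{i+1}-1)\,y^{-1}(1-y^m)\,\mathcal W^z_{s_i\cdot\gamma}.\tag{18}$$

So far, (18) is an identity of Laurent polynomials in $z$ at each $\varpi^\lambda$ with $\lambda$ dominant and $|\lambda|=|\gamma|$. By (2), every term depends only on $\gamma+\Lambda$. So it holds for dominant $\lambda$ whenever that coset has an element with sum $|\lambda|$. At all other $\varpi^\lambda$, every term vanishes by (a). Hence (18) holds on all of $\widetilde G$.

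Now assume irreducibility. Since $\bar{\mathcal A}\phi_z=\phi_{s_iz}$, we have
$$\mathcal W^{s_iz}_\gamma(g)=(\Omega_\gamma^{s_iz}\circ\bar{\mathcal A})(g\phi_z).$$
The vectors $g\phi_z$ span $I(z)$. So (18) also expands the functional $\Omega^{s_iz}_\gamma\circ\bar{\mathcal A}$ in the basis $\Omega^z_{\gamma'}$. This is the Kazhdan–Patterson formula.

No poles intervene. For $\gamma_i=\gamma_{i+1}+1$, (18) reads $(1-vy^m)\mathcal W_\gamma^{s_iz}=y^{-1}(y^m-v)\mathcal W_\gamma^z$. Both functions are nonzero, and the two coefficients cannot vanish together. Hence $y^m\ne v^{\pm1}$.

The identities (17) remain true with $\rho$ in place of $\eta$, since $\eta-\rho$ is a constant vector. Also, $\gamma\mapsto s_i\cdot\gamma$ preserves $|\gamma|$, and hence preserves our choice of representatives. Reversing the substitution with $\rho$ therefore turns (18) into
$$\theta_z(\Omega\circ\bar{\mathcal A})=\theta_{s_iz}(\Omega)\,\check R_i(y^m)\qquad(\Omega\in\mathfrak W^{s_iz}).$$
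Multiply by $\check R_i(y^{-m})=(\tau R_{z_i,z_{i+1}})_i$ and use (6). This gives the commutation relation in (d).

Finally, (18) respects the decomposition by $|\gamma|$. Distinct cosets with the same $|\gamma|$ have distinct $c$ by (2), so $\theta_z$ is injective on each summand. ∎

**Remark on conventions.** In [F], the arrow $\mathfrak W^z\to\mathfrak W^{s_iz}$ is recorded by the coefficient matrix in (18), rather than by its inverse. To read (d) in that convention, replace $z^{\rho-c}$ by $z^{c-\rho}$ in $\theta_z$, and $\check R(y^{-m})$ by $\check R(y^m)$. The resulting identity between matrix entries is the same, because $z^c(s_iz)^c$ is unchanged when $c$ is replaced by $s_ic$.
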